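\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Toric $h$-numbers of polyhedral complexes]{Toric $h$-numbers of Cohen-Macaulay polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured in 1987 that the toric $h$-numbers of a Cohen-Macaulay lower Eulerian meet-semilattice of rank $d$ are non-negative. We study complexes of convex polytopes which are glued only combinatorially, so that no fan is available. We show that $h_k$ and $h_{d-k}$ are non-negative under a condition on the faces of dimension at most $\min(2k{-}2,d{-}3)$, which is empty for $k\les2$. This proves the conjecture for all polyhedral complexes of dimension at most four, and in every dimension for those whose faces of codimension two are weakly neighborly. The general conjecture is not settled here. We show that the octahedron is an obstruction to removing the condition by the same method.
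\end{abstract}
\maketitle

\section*{Introduction}

Let $P$ be a {\it polyhedral complex.} By this we mean a finite meet-semilattice with least element $0$, such that each interval $[0,\si]$ is isomorphic to the face lattice of a convex polytope. The dimension of this polytope is $\rho(\si)-1$, where $\rho$ is the rank function. No compatibility between the polytopes is required. Put $d:=\max_{\si}\rho(\si)$, and let $g_{\si}(t)=\sum_jg_{\si,j}t^j$ be the toric $g$-polynomial of $[0,\si]$, see \cite{St2}. Thus $g_0(t)=1$, and $\deg g_{\si}<\rho(\si)/2$ for $\si\ne0$. For an order ideal $P'\subset P$, which may be empty, the {\it toric $h$-numbers} are defined by
\begin{equation} \label{1}
\sum_{j=0}^dh_j(P,P')\,t^j:=\sum_{\si\in P\setminus P'}t^{\rho(\si)}g_{\si}(t^{-1})(1-t)^{d-\rho(\si)},
\end{equation}
or equivalently by
\begin{equation} \label{2}
\sum_{j=0}^dh_{d-j}(P,P')\,t^j=\sum_{\si\in P\setminus P'}g_{\si}(t)(t-1)^{d-\rho(\si)}.
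\end{equation}
We write $h_j(P)$ if $P'$ is empty.

The poset $P\setminus\{0\}$ is the face poset of a regular CW complex. We fix incidence numbers $\ep(\si,\si')=\pm1$ of its augmented cellular chain complex, for $\si$ covering $\si'$. The pair $(P,P')$ is called {\it Cohen-Macaulay} if, for every $\tau\in P$, the chain complex
\begin{equation} \label{3}
C_{\bullet}(\tau):=\bigoplus_{\si\ges\tau,\ \si\notin P'}\C\cdot\si\qquad(\deg\si=\rho(\si))
\end{equation}
has homology only in degree $d$. For empty $P'$ this is the usual Cohen-Macaulay property over $\Q$, which is implied by the one over any other field.

Stanley conjectured that $h_j(P)\ges0$ for every Cohen-Macaulay lower Eulerian meet-semilattice, and in particular for every Cohen-Macaulay polyhedral complex, see \cite[Conjecture 4.2(b)]{St2}. For simplicial complexes this follows from the theory of face rings \cite{St1}. For a single polytope, and more generally for quasi-convex fans, the $h_j$ are Betti numbers of the combinatorial intersection cohomology, see \cite{BBFK}, \cite{BL}, \cite{Ka1}. Shellable cubical complexes were treated by Chan \cite{Ch}, and certain non-polytopal spheres by Billera and Nevo \cite{BN}. In general the cases $j=0,1,d$ are elementary, and Athanasiadis \cite{At} proved the case $j=d-1$.

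The intersection cohomology of a fan is built from the linear functions on the ambient space. A polyhedral complex has no ambient space. Two adjacent cells may even force inequivalent realizations of their common face, since the shape of a face of a polytope cannot be prescribed in general, see \cite{RG}. We get around this difficulty under a condition on the low-dimensional faces.

A total order on the vertices of $P$ determines compatible {\it pulling triangulations} $T_{\si}$ of all the cells, see Section~\ref{S1}. Following Bayer \cite{Ba}, we call $T_{\si}$ {\it shallow} if each of its simplices with $j\ges1$ vertices lies in a face of $\si$ of rank at most $2j-1$. Our main result reads as follows.

\begin{ithm} \label{T1}
Let $(P,P')$ be a Cohen-Macaulay pair as above, and $1\les k\les d/2$. Assume that, for some order on the vertices, $T_{\si}$ is shallow for every $\si\in P$ with
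\begin{equation} \label{4}
\rho(\si)\les r:=\min(2k-1,\,d-2).
\end{equation}
Then
\begin{equation} \label{5}
h_j(P,P')\ges0\quad\hbox{and}\quad h_{d-j}(P,P')\ges0\qquad(0\les j\les k).
\end{equation}
If moreover $P'$ is empty and $2k<d$, then $h_0(P),\dots,h_k(P)$ is an $M$-sequence.
\end{ithm}

The cells of rank greater than $r$ are arbitrary polytopes. Every $T_{\si}$ with $\rho(\si)\les3$ is shallow. More generally, $T_{\si}$ is shallow if $\si$ is {\it weakly neighborly,} that is, if any $j$ of its vertices lie in a face of rank at most $2j-1$. Simplices, polygons, products of two simplices and Lawrence polytopes have this property, and it passes to faces, see \cite{Ba}. So we obtain the next assertions.

\begin{icor} \label{C1}
Let $P$ be a Cohen-Macaulay polyhedral complex of rank $d\ges2$.

{\rm(i)} We have $h_2(P)\ges0$ and $h_{d-2}(P)\ges0$.

{\rm(ii)} Stanley's conjecture holds for $P$ if $d\les5$, that is, if $\dim P\les4$.

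{\rm(iii)} Stanley's conjecture holds for $P$ if all the cells of rank $d-2$ are weakly neighborly.

\noindent
In each case the numbers in question do not increase when $P$ is replaced by a Cohen-Macaulay subcomplex of the same rank.
\end{icor}

These results fall short of the full conjecture in two respects. The cells are assumed to be polytopes, and we do not know how to remove the shallowness condition when $k\ges3$.

For the proof we construct an irreducible family of sheaves of modules on $P$, truncated above degree $k$. Each sheaf consists of the face ring of a triangulated skeleton, together with a correction term along the cells of codimension one. This term has the size of their top primitive intersection cohomology, and is present only if $d=2k$, see Section~\ref{S2}. Over any single cell, the family specializes to the intersection cohomology sheaf of a convex realization. A general member therefore satisfies the required depth estimates on all the cells simultaneously, although no member need come from a realization of all of them, see Section~\ref{S3}. Two cellular resolutions then turn these estimates into \eqref{5}, see Sections~\ref{S4} and \ref{S5}. The passage from a convex position to a general one is modeled on the use of rigidity in Kalai's proof of the lower bound theorem \cite{Kal}; for the relation of rigidity to intersection cohomology, see \cite{Br}. Section~\ref{S6} explains where the method stops.

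\tableofcontents
\numberwithin{equation}{section}

\section{Intersection cohomology of a single cell} \label{S1}

Let $S:=\C[\theta_1,\dots,\theta_d]$ be the ring of complex-valued polynomial functions on $\R^d$, with $\deg\theta_i=1$ and graded maximal ideal $\m$. For a graded $S$-module $M$, we denote by $\Tor_i(M)_j$ the degree $j$ part of $\Tor_i^S(M,\C)$. It is the $i$\,th homology of the Koszul complex
\begin{equation} \label{1.1}
\cdots\to M_{j-2}\otimes\Lambda^2\C^d\buildrel{\dd_2}\over\longrightarrow M_{j-1}\otimes\C^d\buildrel{\dd_1}\over\longrightarrow M_j\to0.
\end{equation}
For $j\les k$ it depends only on the truncation $M_{\les k}:=M/M_{>k}$.

Fix $\si\in P$, and realize $[0,\si]$ as the face lattice of a pointed polyhedral cone in $\R^d$. For $\tau\les\si$, let $S_{\tau}$ be the ring of polynomial functions on the linear span of the corresponding face. It is the quotient of $S$ by $d-\rho(\tau)$ independent linear forms.

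A {\it sheaf} $\Lc$ on a poset consists of graded $S$-modules $\Lc_{\tau}$ and compatible restriction maps $\Lc_{\tau}\to\Lc_{\tau'}$ for $\tau'\les\tau$. We write $\Lc(\dd\tau)$ for the projective limit of the $\Lc_{\tau'}$ with $\tau'<\tau$. A sheaf on a fan is a {\it minimal extension sheaf} if $\Lc_0=\C$, each $\Lc_{\tau}$ is a finite free $S_{\tau}$-module, and $\Lc_{\tau}\to\Lc(\dd\tau)$ is an isomorphism modulo $\m$ for $\tau\ne0$. The last map is then surjective, and we denote its kernel by $\Lc_{\tau}^{\circ}$. Set $\Lc_0^{\circ}:=\C$.

We use two known results. First, a minimal extension sheaf exists on any fan, and is unique up to isomorphism, see \cite{BBFK}, \cite{BL}. Second, by these papers together with Karu's hard Lefschetz theorem \cite{Ka1}, the Hilbert series are
\begin{equation} \label{1.2}
\Hilb\,\Lc_{\tau}=\frac{g_{\tau}(t)}{(1-t)^{\rho(\tau)}},\qquad\Hilb\,\Lc_{\tau}^{\circ}=\frac{t^{\rho(\tau)}g_{\tau}(t^{-1})}{(1-t)^{\rho(\tau)}}.
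\end{equation}
In particular, $\Lc_{\tau}^{\circ}$ vanishes in degrees $\les\rho(\tau)/2$ if $\tau\ne0$. The freeness over $S_{\tau}$ implies that
\begin{equation} \label{1.3}
\Tor_i(\Lc_{\tau})=0\qquad\hbox{for}\quad i>d-\rho(\tau).
\end{equation}

The pulling triangulation $T_{\tau}$ is defined inductively. We set $T_0:=\{\emptyset\}$. For $\tau\ne0$ with first vertex $v$, the complex $T_{\tau}$ is the cone with apex $v$ over the union of the $T_{\tau'}$, where $\tau'$ runs over the faces of $\tau$ not containing $v$. This depends only on the poset and on the order of the vertices. It gives a geometric triangulation of every convex realization of $\tau$, and induces $T_{\tau'}$ on each face $\tau'$.

Let $\C[T_{\tau}]$ be the face ring, with variables $x_v$. Choose a generator $a_v=(a_{1,v},\dots,a_{d,v})\in\R^d$ of each ray $v\les\si$. Then $\C[T_{\tau}]$ is the ring of piecewise polynomial functions on the triangulated cone, and $\theta_i$ acts by multiplication by $\sum_va_{i,v}x_v$. The next lemma is the sheaf version of Bayer's equality between $g_{\tau}$ and the $h$-polynomial of a shallow triangulation \cite{Ba}.

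\begin{lem} \label{L1.1}
Under the hypothesis of Theorem~\ref{T1}, the restriction of $\Lc$ to the subfan $\{\tau\les\si\mid\rho(\tau)\les r\}$ is isomorphic to the sheaf $\tau\mapsto\C[T_{\tau}]$.
\end{lem}

\begin{proof}
By the uniqueness, it suffices to check that the latter is a minimal extension sheaf. Let $n:=\rho(\tau)\in[1,r]$. Since $T_{\tau}$ is a ball, $\C[T_{\tau}]$ is Cohen-Macaulay of dimension $n$. It is finite over $S_{\tau}$, and hence free. Let $p(t)$ be the generating polynomial of the degrees of a homogeneous basis.

The restriction to the boundary is surjective. Its kernel $I$ is spanned by the monomials whose support is an interior simplex, so $I$ vanishes in degrees $\les n/2$ by the shallowness. The reciprocity law for balls (see \cite[Chapter II, Section 7]{St1}) gives
\begin{equation*}
\Hilb\,I=t^np(t^{-1})/(1-t)^n.
\end{equation*}
Hence $\deg p<n/2$, and therefore $I\subset\m\,\C[T_{\tau}]$. So the restriction is an isomorphism modulo $\m$.
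\end{proof}

\section{A family of truncated sheaves} \label{S2}

From now on we assume the hypothesis of Theorem~\ref{T1}. Let $V$ be the set of vertices of $P$. The cells of rank $d-1$ are called {\it ridges,} and are denoted by $\varphi$. For $\si\in P$, set
\begin{equation*}
X_{\si}:=\bigcup_{\tau\les\si,\ \rho(\tau)\les r}T_{\tau},\qquad R_{\si}:=\C[X_{\si}]_{\les k}.
\end{equation*}
For each ridge $\varphi$, let $E_{\varphi}$ be a vector space of dimension $g_{\varphi,d-1-k}$ placed in degree $k$. It is zero unless $d=2k$. We define graded vector spaces
\begin{equation} \label{2.1}
\Mc_{\si}:=R_{\si}\oplus\bigoplus_{\varphi\les\si}E_{\varphi}.
\end{equation}
The restriction maps are the evident projections.

If $\rho(\tau)\les r$, let $N_{\tau}$ be the span of the monomials of degree $\les k$ whose support is an interior simplex of $T_{\tau}$, with $N_0=\C$. Put $N_{\varphi}:=E_{\varphi}$ for ridges, and $N_{\tau}:=0$ for the remaining cells. There are decompositions of graded vector spaces
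\begin{equation} \label{2.2}
\Mc_{\si}=\bigoplus_{\tau\les\si}N_{\tau},
\end{equation}
compatible with the restriction maps. Moreover
\begin{equation} \label{2.3}
\Hilb\,N_{\tau}\equiv\frac{t^{\rho(\tau)}g_{\tau}(t^{-1})}{(1-t)^{\rho(\tau)}},\qquad\Hilb\,\Mc_{\si}\equiv\frac{g_{\si}(t)}{(1-t)^{\rho(\si)}}\qquad{\rm mod}\ t^{k+1}.
\end{equation}
Indeed, the first congruence follows from Lemma~\ref{L1.1} and \eqref{1.2} if $\rho(\tau)\les r$, and from the definition of $E_{\varphi}$ for ridges. Any other cell has $\rho(\tau)\ges2k$, so both sides vanish. The second congruence is obtained by summing the first over $\tau\les\si$, using the defining recursion of the $g$-polynomials.

We now put $S$-module structures on the $\Mc_{\si}$. A matrix $a=(a_{i,v})\in\C^{d\times V}$ makes each $R_{\si}$ an $S$-module, where $\theta_i$ acts by multiplication by
\begin{equation*}
\theta_i(a):=\sum_va_{i,v}x_v.
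\end{equation*}
Here $x_v=0$ if $v$ is not a vertex of $X_{\si}$. For each ridge $\varphi$, consider linear maps $c_{\varphi,i}:(R_{\varphi})_{k-1}\to E_{\varphi}$ ($1\les i\les d$) such that
\begin{equation} \label{2.4}
c_{\varphi,i}\bigl(\theta_{i'}(a)u\bigr)=c_{\varphi,i'}\bigl(\theta_i(a)u\bigr)\qquad\hbox{for all}\ \ i,\ i',\ \ u\in(R_{\varphi})_{k-2}.
\end{equation}
In other words, $c_{\varphi}:=(c_{\varphi,i})_i$ is a linear map to $E_{\varphi}$ from the cokernel of $\dd_2$ in \eqref{1.1}, for $M=R_{\varphi}$ and $j=k$. We extend $c_{\varphi,i}$ by zero to the other degrees, and define
\begin{equation} \label{2.5}
\theta_i\cdot\bigl(u,(e_{\varphi})_{\varphi}\bigr):=\bigl(\theta_i(a)u,\,(c_{\varphi,i}(u|_{\varphi}))_{\varphi}\bigr)\qquad\hbox{on}\ \ \Mc_{\si}.
\end{equation}
These operators commute with each other by \eqref{2.4}, and they commute with the restriction maps. So we get a sheaf of graded $S$-modules on $P$, denoted by $\Mc(a,c)$. Its stalk $\Mc_{\si}(a,c)$ depends only on $a$ and on the $c_{\varphi}$ with $\varphi\les\si$.

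\begin{lem} \label{L2.1}
Let $\si\in P$, and let $\Lc$ be the minimal extension sheaf of a realization of $\si$ in $\R^d$. There are $a$ and $c_{\varphi}$ $(\varphi\les\si)$ satisfying \eqref{2.4} such that $\Mc_{\tau}(a,c)\cong(\Lc_{\tau})_{\les k}$ as graded $S$-modules for every $\tau\les\si$.
\end{lem}

\begin{proof}
For $v\les\si$, let $a_v$ be a generator of the corresponding ray. The other columns of $a$ are arbitrary. Restriction to the faces of rank $\les r$, combined with Lemma~\ref{L1.1}, gives compatible $S$-linear maps
\begin{equation*}
\pi_{\tau}:(\Lc_{\tau})_{\les k}\to R_{\tau}\qquad(\tau\les\si).
\end{equation*}
For a ridge $\varphi\les\si$, identify $E_{\varphi}$ with the degree $k$ part of $\Lc_{\varphi}^{\circ}$, which has the right dimension by \eqref{1.2}. Choose a graded linear projection $p_{\varphi}:(\Lc_{\varphi})_{\les k}\to E_{\varphi}$, and consider the linear map
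\begin{equation} \label{2.6}
(\Lc_{\tau})_{\les k}\to\Mc_{\tau},\qquad s\mapsto\bigl(\pi_{\tau}(s),\,(p_{\varphi}(s|_{\varphi}))_{\varphi\les\tau}\bigr).
\end{equation}

Let $s$ be in its kernel. We show that $s|_{\tau'}=0$ for all $\tau'\les\tau$, by induction on $\rho(\tau')$. This is clear if $\rho(\tau')\les r$. Otherwise $s|_{\tau'}$ belongs to $(\Lc_{\tau'}^{\circ})_{\les k}$ by the inductive hypothesis. This space is zero unless $\tau'$ is a ridge, and in that case $p_{\tau'}$ is injective on it. So \eqref{2.6} is injective, and it is bijective by \eqref{1.2} and \eqref{2.3}.

In particular, $\pi_{\varphi}$ is bijective in degrees $<k$. Define $c_{\varphi,i}:=p_{\varphi}\circ\theta_i\circ\pi_{\varphi}^{-1}$ in degree $k-1$. Then \eqref{2.4} holds, because the $\theta_i$ commute on $\Lc_{\varphi}$, and \eqref{2.6} is $S$-linear for the action \eqref{2.5}.
\end{proof}

\section{Depth of a general member} \label{S3}

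The parameters in Lemma~\ref{L2.1} depend on $\si$. The following proposition provides a single choice for the whole complex.

\begin{prop} \label{P3.1}
There are $a$ and $c=(c_{\varphi})_{\varphi}$ satisfying \eqref{2.4} such that, for every $\si\in P$,
\begin{equation} \label{3.1}
\Tor_i\bigl(\Mc_{\si}(a,c)\bigr)_j=0\qquad\hbox{if}\ \ i>d-\rho(\si),\ \ j\les k.
\end{equation}
\end{prop}

\begin{proof}
Recall that, in an algebraic family of complexes of finite-dimensional vector spaces, exactness at a given place is a Zariski-open condition. For a ridge $\varphi$, let $U_{\varphi}\subset\C^{d\times V}$ be the open subset defined by
\begin{equation*}
\Tor_i(R_{\varphi})_k=0\qquad\hbox{for all}\ \ i\ges2.
\end{equation*}
This condition involves only the part of $R_{\varphi}$ of degree $<k$. Hence any matrix $a$ given by Lemma~\ref{L2.1} for a cell $\si\ges\varphi$ belongs to $U_{\varphi}$, in view of \eqref{1.3} with $d-\rho(\varphi)=1$. In particular, $U_{\varphi}$ is non-empty.

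On $U_{\varphi}$ the rank of $\dd_2$ is constant, since it equals the alternating sum of the dimensions of the terms of \eqref{1.1} in homological degrees $\ges2$. So the solutions $c_{\varphi}$ of \eqref{2.4} form an algebraic vector bundle over $U_{\varphi}$.

Set
\begin{equation*}
U:=\bigcap_{\varphi}U_{\varphi},\qquad U_{\si}:=\bigcap_{\varphi\les\si}U_{\varphi},
\end{equation*}
where an empty intersection means $\C^{d\times V}$. Let $B$ be the variety of the pairs $(a,c)$ satisfying \eqref{2.4} with $a\in U$. Define $B_{\si}$ in the same way, using $U_{\si}$ and only the ridges $\varphi\les\si$. These are total spaces of vector bundles over non-empty open subsets of an affine space, and hence are irreducible. The image of the projection $B\to B_{\si}$ is the part of $B_{\si}$ lying over $U$, which is open and dense.

For fixed $\si$, condition \eqref{3.1} defines an open subset of $B_{\si}$. The point given by Lemma~\ref{L2.1} lies in $B_{\si}$ by the first paragraph, and it satisfies \eqref{3.1} by \eqref{1.3}. So this open subset is non-empty, and its inverse image in $B$ is non-empty and open. Since $B$ is irreducible and $P$ is finite, these inverse images have a common point.
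\end{proof}

\section{Two cellular resolutions} \label{S4}

Fix $\Mc:=\Mc(a,c)$ as in Proposition~\ref{P3.1}. Let $W_{\tau}:=H_d(C_{\bullet}(\tau))$ in the notation of \eqref{3}. For $\tau'\les\tau$, the projection $C_{\bullet}(\tau')\to C_{\bullet}(\tau)$ is a chain map. It induces $W_{\tau'}\to W_{\tau}$, and by duality $W_{\tau}^*\to W_{\tau'}^*$. We consider two complexes of graded $S$-modules, with terms
\begin{equation} \label{4.1}
F^q:=\bigoplus_{\rho(\si)=d-q,\ \si\notin P'}\Mc_{\si},\qquad G^q:=\bigoplus_{\rho(\si)=d-q}\Mc_{\si}\otimes W_{\si}^*\qquad(0\les q\les d).
\end{equation}
The component of the differential from $\si$ to a cell $\si'$ covered by $\si$ is $\ep(\si,\si')$ times the restriction map. In the case of $G^{\bullet}$ it is tensored with $W_{\si}^*\to W_{\si'}^*$. Complexes of this type are standard in the theory of sheaves on fans, see \cite{BBFK}, \cite{Ka2}.

\begin{lem} \label{L4.1}
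The complexes $F^{\bullet}$ and $G^{\bullet}$ have cohomology only in degree $0$. Modulo $t^{k+1}$ we have
\begin{equation} \label{4.2}
\begin{aligned}
(1-t)^d\,\Hilb\,H^0(F^{\bullet})&\equiv\sum_jh_{d-j}(P,P')\,t^j,\\
(1-t)^d\,\Hilb\,H^0(G^{\bullet})&\equiv\sum_jh_j(P,P')\,t^j.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The assertions concern only the underlying graded vector spaces, so we may use \eqref{2.2}. Then $F^{\bullet}$ is the direct sum of the complexes $N_{\tau}\otimes C_{d-\bullet}(\tau)$ for $\tau\in P$. These have cohomology only in degree $0$, since $(P,P')$ is Cohen-Macaulay. Hence
\begin{equation*}
\Hilb\,H^0(F^{\bullet})=\sum_{\si\notin P'}(-1)^{d-\rho(\si)}\,\Hilb\,\Mc_{\si},
\end{equation*}
and the first congruence follows from \eqref{2.3} and \eqref{2}.

Similarly, $G^{\bullet}$ is the direct sum of the $N_{\tau}\otimes D_{\bullet}(\tau)^*$. Here $D_{\bullet}(\tau):=\bigoplus_{\si\ges\tau}W_{\si}$ is the chain complex with $W_{\si}$ in degree $d-\rho(\si)$. To compute its homology, consider the double complex
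\begin{equation*}
\bigoplus_{\si\ges\tau}C_{\bullet}(\si)=\bigoplus_{\tau\les\si\les\eta,\ \eta\notin P'}\C\cdot(\si,\eta).
\end{equation*}
One differential lowers $\eta$, the other raises $\si$, and the total degree is $\rho(\eta)-\rho(\si)$. Taking homology first with $\si$ fixed, we get $D_{\bullet}(\tau)$ by the Cohen-Macaulay property. If instead $\eta$ is fixed, we have the augmented cellular cochain complex of a polytope with face lattice $[\tau,\eta]$, and this is acyclic unless $\eta=\tau$. So $D_{\bullet}(\tau)$ is acyclic for $\tau\in P'$, and for $\tau\notin P'$ its homology is $\C$, placed in degree $0$.

It follows that $G^{\bullet}$ has cohomology only in degree $0$, and that
\begin{equation} \label{4.3}
\Hilb\,H^0(G^{\bullet})=\sum_{\tau\notin P'}\Hilb\,N_{\tau}.
\end{equation}
The second congruence now follows from \eqref{2.3} and \eqref{1}.
\end{proof}

\section{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}} \label{S5}

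Let $K^{\bullet}$ be one of the complexes $F^{\bullet}$, $G^{\bullet}$, and let $Z^q\subset K^q$ be the kernel of the differential, with $Z^{d+1}=0$. By Lemma~\ref{L4.1} there are short exact sequences of graded $S$-modules
\begin{equation*}
0\to Z^q\to K^q\to Z^{q+1}\to0\qquad(0\les q\les d).
\end{equation*}
They induce exact sequences
\begin{equation*}
\Tor_{i+1}(Z^{q+1})_j\to\Tor_i(Z^q)_j\to\Tor_i(K^q)_j.
\end{equation*}
Let $j\les k$. The last term vanishes for $i>q$ by Proposition~\ref{P3.1}. By decreasing induction on $q$, we get $\Tor_i(Z^q)_j=0$ for $i>q$. In particular, the Koszul complex \eqref{1.1} of $Z^0=H^0(K^{\bullet})$ is exact in positive homological degrees. Taking its Euler characteristic, we obtain
\begin{equation} \label{5.1}
(1-t)^d\,\Hilb\,Z^0\equiv\Hilb\,(Z^0/\m Z^0)\qquad{\rm mod}\ t^{k+1}.
\end{equation}
The right-hand side has non-negative coefficients. So \eqref{5} follows from \eqref{4.2}.

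Assume now that $P'$ is empty and $2k<d$. Then $P$ is pure, and $\Mc_{\si}=R_{\si}$. Since $P$ is a meet-semilattice, we have $X_{\si}\cap X_{\tau}=X_{\si\wedge\tau}$. The union $X$ of the $X_{\si}$ is therefore a simplicial complex with $\C[X]_{\les k}=\bigoplus_{\tau}N_{\tau}$. For $\rho(\si)=d$ we have $W_{\si}=\C\cdot\si$, so restriction to the maximal cells defines an injective $S$-linear map $\C[X]_{\les k}\to G^0$. Its image consists of cocycles, because $\sum_{\si}\ep(\si,\varphi)z_{\si}=0$ for every ridge $\varphi$ and every $\sum_{\si}z_{\si}\,\si\in W_{\varphi}$. By \eqref{4.3} the image is the whole of $H^0(G^{\bullet})$. Thus \eqref{5.1} gives
\begin{equation*}
h_j(P)=\dim\bigl(\C[X]/(\theta_1(a),\dots,\theta_d(a))\bigr)_j\qquad(j\les k).
\end{equation*}
These are the initial values of the Hilbert function of an algebra generated in degree one, so they form an $M$-sequence. Theorem~\ref{T1} is thus proved.

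\smallskip
For Corollary~\ref{C1}, note that $r\les3$ if $k\les2$, so the hypothesis of Theorem~\ref{T1} is automatic. Taking $k=\min(2,\lfloor d/2\rfloor)$ gives (i) and (ii). In case (iii), every cell of rank $\les d-2$ is a face of a cell of rank $d-2$ by the purity, and hence is weakly neighborly. So we can take $k=\lfloor d/2\rfloor$.

Finally, let $P'\subset P$ be Cohen-Macaulay of rank $d$. The long exact homology sequences show that the pair $(P,P')$ is Cohen-Macaulay. Since $h_j(P,P')=h_j(P)-h_j(P')$, the last assertion of Corollary~\ref{C1} follows from \eqref{5}. \qed

\section{The case of the octahedron} \label{S6}

One may try to drop the shallowness condition by allowing correction terms like $E_{\varphi}$ on cells of higher codimension. In the first case not covered by Theorem~\ref{T1}, the resulting family fails to have the specialization property used in Section~\ref{S3}.

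Let $d=6$ and $k=3$, and let $\si$ be an octahedron, so that $\rho(\si)=4$ and $g_{\si}(t)=1+2t$. Every triangulation of $\si$ without new vertices has an interior edge, and hence is not shallow. Let $R$ be the face ring of the boundary of $\si$. By \eqref{1.2}, the module $(\Lc_{\si})_{\les3}$ is an extension
\begin{equation} \label{6.1}
0\to E\to M\to R_{\les3}\to0,
\end{equation}
with $E$ of dimension 2 and placed in degree 3. As in Section~\ref{S2}, such extensions are parametrized by the pairs $(a,c)$ satisfying \eqref{2.4}, where $a$ is now a $6\times6$ matrix.

\begin{prop} \label{P6.1}
A pair $(a,c)$ defining $(\Lc_{\si})_{\les3}$ is not a limit of pairs with $\det a\ne0$.
\end{prop}

\begin{proof}
If $\det a\ne0$, then $S$ is identified with the polynomial ring on the six vertices, and $R$ is its quotient by a regular sequence of three quadrics. So $\Tor_1(R)_3=0$, and \eqref{6.1} gives an injection $E\hookrightarrow\Tor_0(M)_3$. By the upper semicontinuity, $\Tor_0(M)_3\ne0$ at every limit point. On the other hand, $\Lc_{\si}$ is generated in degrees 0 and 1, so $\Tor_0(\Lc_{\si})_3=0$.
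\end{proof}

\begin{rem} \label{R6.1}
Proposition~\ref{P6.1} concerns only the method, and gives no counterexample. We do not know whether $h_3(P)\ges0$ for every Cohen-Macaulay polyhedral complex of dimension five.
\end{rem}

\end{document}
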